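\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ho}{\mathcal{O}}
\newcommand{\Mat}{\mathrm{Mat}(n\times n,\C)}
\newcommand{\GL}{\mathrm{GL}(n,\C)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\adj}{adj}
\numberwithin{equation}{section}

\title[Similarity of holomorphic matrices]{Similarity of holomorphic matrices
and the Weierstrass theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{MSC 2020: 32E10, 47A56, 15A21.}
\thanks{Keywords: holomorphic matrices, similarity, Weierstrass theorem,
spectral curve, 1-dimensional Stein spaces}

\begin{document}

\begin{abstract}
By results of R.~Guralnick (smooth case) and J.~Leiterer (general case), local
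holomorphic similarity of matrices on a 1-dimensional Stein space implies
global holomorphic similarity. The earlier proofs of the general case depend on
an Oka principle. We give a short direct proof, whose only global tools are
Cartan's Theorem B and the Weierstrass theorem on noncompact Riemann surfaces.
The similarity is given by a formula involving two solutions of the linear
equation $A\Theta=\Theta B$ and one scalar function.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a reduced complex space, and let $A$ and $B$ be holomorphic maps
from $X$ to the algebra $\Mat$ of complex $n\times n$ matrices. We say that $A$
and $B$ are {\bf holomorphically similar} on an open set $U\subseteq X$ if
$B=H^{-1}AH$ on $U$ for some holomorphic map $H$ from $U$ to the group $\GL$ of
invertible matrices. We speak of {\bf global} holomorphic similarity if one can
take $U=X$, and of {\bf local} holomorphic similarity if such sets $U$
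cover $X$.

The starting point is a result of R.~Guralnick \cite{Gu3}.

\begin{thm}\label{smooth}
On a noncompact connected Riemann surface, local holomorphic similarity implies
global holomorphic similarity.
\end{thm}

J.~Leiterer \cite{Le1,Le2,Le3} removed the smoothness assumption.

\begin{thm}\label{main}
Let $X$ be a 1-dimensional Stein space, which may be singular and reducible. If
two holomorphic maps $A,B:X\to\Mat$ are locally holomorphically similar, then
they are globally holomorphically similar.
\end{thm}

Guralnick deduces Theorem \ref{smooth} from an algebraic result on a class of
Bezout rings. Leiterer uses the Oka principle of Forster and Ramspott \cite{FR}
to turn Theorem \ref{main} into a splitting problem for nonabelian cocycles by
continuous maps. In \cite{Le1,Le3} he solves this problem directly; the proof
in \cite{Le3} combines an exhaustion by bumps with an analysis of the Jordan
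structure of $A$. The shorter solution in \cite{Le2} relies on Theorem
\ref{smooth}. A further proof, outlined by F.~Forstneri\v c
\cite[Theorem 6.14.9]{Fc}, applies his Oka principle for sections of branched
holomorphic maps.

Our purpose is to prove Theorem \ref{main} without an Oka principle. No
continuous similarity has to be constructed, and we need neither nonabelian
cocycles, nor the Jordan structure of $A$, nor Theorem \ref{smooth}. The idea
is the following. By interpolation, the equation $A\Theta=\Theta B$ has a
global holomorphic solution $S$ which is invertible outside a discrete set $Z$,
and a second one, $T$, which is invertible on $Z$. Put $d=\det S$ and
$M=dTS^{-1}$. Then $M$ is holomorphic on $X$ and commutes with $A$. So every
holomorphic function $a$ on $X\times\C$ gives a new solution,
\[
H=T+d\,a(\cdot,M)\,S,
\]
which equals $T$ on $Z$. Outside $Z$, it is invertible precisely when
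$\lambda+d^2a(\cdot,\lambda)\ne0$ for all eigenvalues $\lambda$ of $M$. This is
a condition on a single scalar function on a curve, the spectral curve of $M$,
and the Weierstrass theorem allows us to satisfy it.

Several ingredients have predecessors. The choice of $S$ and $T$ is an analytic
counterpart of Roiter's lemma on lattices of the same genus \cite{R}. The
factorization $f=we^h$ in Section \ref{scalar} is the classical device for
proving that a ring of holomorphic functions has Bass stable rank one; see
\cite{Br} for the stable rank in the case of Stein spaces. The link between
modules and the stable rank of integral extensions of the base ring appears in
Guralnick's algebraic work, e.g., in \cite{Gu2}. For nonderogatory matrices
over rings of algebraic integers, the obstruction to global similarity is known
to lie in the Picard group of the commutant, which is then commutative; see
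\cite[Theorem 6]{Gu1} and \cite[\S 2]{FZ}, where this is attributed to Faddeev.
In our proof, the functions of $M$ supply a commutative algebra for an
arbitrary $A$. Finally, normalization (of $X$ itself) is used in Leiterer's
proofs, following a suggestion of J.~Ruppenthal.

\section{Notations and classical facts}\label{facts}

Complex spaces are reduced and have a countable topology. A {\bf Stein curve}
is a Stein space of pure dimension 1. By a {\bf discrete} set we mean a subset
without accumulation points in the ambient space; it may be empty. We write
$\Ho$ for the sheaf of holomorphic functions, $\mathfrak m_\xi$ for the maximal
ideal of the stalk $\Ho_\xi$, and $\ord_\xi$ for the order of vanishing at a
point $\xi$ of a Riemann surface. The unit matrix is $I$, and $\adj\Phi$ is the
adjugate of a matrix $\Phi$, so that $(\adj\Phi)\Phi=(\det\Phi)I$.

Besides the basic theory of complex spaces and coherent sheaves
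\cite{GR1,GR2}, we use the following three textbook results. The first one
collects two standard consequences of Cartan's Theorem B \cite[Ch.~V]{GR1}.

\begin{prop}\label{cartan}
Let $X$ be a Stein space.

{\em (i)} Let $\mathcal F$ be a coherent sheaf on $X$ and $D\subseteq X$ a
discrete set. For each $\xi\in D$, let a germ $g_\xi\in\mathcal F_\xi$ and an
integer $k_\xi\ge1$ be given. Then there is a global section of $\mathcal F$
whose germ at each $\xi\in D$ is congruent to $g_\xi$ modulo
$\mathfrak m_\xi^{k_\xi}\mathcal F_\xi$.

{\em (ii)} Every holomorphic function on a closed analytic subset of $X$
extends holomorphically to $X$.
\end{prop}

Indeed, (i) follows from $H^1(X,\mathcal J\mathcal F)=0$, where $\mathcal J$ is
the coherent ideal with stalks $\mathfrak m_\xi^{k_\xi}$ on $D$ and $\Ho_\xi$
elsewhere, and (ii) follows from the vanishing of $H^1$ for the ideal sheaf of
the subset.

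The second result is \cite[Theorem 26.5 and Corollary 26.8]{F}.

\begin{prop}\label{weierstrass}
Let $R$ be a noncompact connected Riemann surface. Then $R$ is Stein, and the
Weierstrass theorem holds on $R$: if $E\subseteq R$ is discrete and
$m_\xi\ge0$, $\xi\in E$, are integers, then there is $w\in\Ho(R)$ without zeros
outside $E$ such that $\ord_\xi w=m_\xi$ for all $\xi\in E$.
\end{prop}

The third result describes the normalization of a curve
\cite[Ch.~VI, \S\S 3--4]{L}. Given a holomorphic map $\pi:R\to Y$, we say that
a function $g$ on $R$ {\bf descends at} $y\in Y$ if there are an open
neighborhood $U$ of $y$ and $b\in\Ho(U)$ with $g=b\circ\pi$ on $\pi^{-1}(U)$.

\begin{prop}\label{normal}
Let $Y$ be a complex space of pure dimension 1. Then the singular points of $Y$
form a discrete set, and there are a 1-dimensional complex manifold $R$ and a
proper surjective holomorphic map $\pi:R\to Y$ with finite fibers such that:

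{\em (i)} $\pi$ is biholomorphic over the set of smooth points of $Y$.

{\em (ii)} For each $y\in Y$, there is an integer $k(y)\ge1$ such that every
$g\in\Ho(R)$ with $\ord_\xi g\ge k(y)$ for all $\xi\in\pi^{-1}(y)$ descends
at $y$.
\end{prop}

Part (ii) comes from the existence of a universal denominator $u$ at $y$: all
holomorphic multiples of $u\circ\pi$ near $\pi^{-1}(y)$ descend, so it suffices
to take $k(y)\ge\ord_\xi(u\circ\pi)$ for all $\xi\in\pi^{-1}(y)$.

\section{Removing the zeros of a function}\label{scalar}

\begin{lem}\label{jets}
Let $R$ be a 1-dimensional complex manifold without compact components, and let
$E\subseteq R$ be discrete. For each $\xi\in E$, let a germ $g_\xi\in\Ho_\xi$
and an integer $k_\xi\ge1$ be given. Then there is $f\in\Ho(R)$ without zeros
outside $E$ such that $\ord_\xi(f-g_\xi)\ge k_\xi$ for all $\xi\in E$.
\end{lem}

\begin{proof}
We may assume that $R$ is connected. We may also assume that no $g_\xi$ is the
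zero germ, since such a germ can be replaced by one of order $k_\xi$. By
Proposition \ref{weierstrass}, there is $w\in\Ho(R)$ without zeros outside $E$
and with $\ord_\xi w=\ord_\xi g_\xi$ for $\xi\in E$. Then $g_\xi=we^{h_\xi}$
for some $h_\xi\in\Ho_\xi$. Proposition \ref{cartan} (i) gives $h\in\Ho(R)$
with $\ord_\xi(h-h_\xi)\ge k_\xi$ for all $\xi\in E$. Take $f=we^h$.
\end{proof}

\begin{lem}\label{function}
Let $Y$ be a Stein curve, and let $p,q\in\Ho(Y)$, where the zero set $D$ of $q$
is discrete. Then there is $a\in\Ho(Y)$ such that $p+qa$ has no zeros
outside $D$.
\end{lem}

\begin{proof}
Let $\pi:R\to Y$ and $k(y)$ be as in Proposition \ref{normal}. No component of
$R$ is compact: since $\Ho(Y)$ separates points, $\pi$ would be constant on
such a component. Set $\widetilde p=p\circ\pi$ and $\widetilde q=q\circ\pi$,
and let $\Sigma$ be the set of singular points of $Y$ outside $D$. The set
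$E=\pi^{-1}(D\cup\Sigma)$ is discrete and contains the zeros of $\widetilde q$.
By Lemma \ref{jets}, there is $f\in\Ho(R)$ without zeros outside $E$ such that
\begin{align}
\ord_\xi(f-\widetilde p)&\ge k(\pi(\xi))+\ord_\xi\widetilde q
&&\text{if }\pi(\xi)\in D,\label{overD}\\
\ord_\xi(f-1)&\ge k(\pi(\xi))
&&\text{if }\pi(\xi)\in\Sigma.\label{overSigma}
\end{align}

By \eqref{overD}, the function $g=(f-\widetilde p)/\widetilde q$ is holomorphic
on $R$ and descends at each point of $D$. If $y\in\Sigma$, then $f$ descends at
$y$ by \eqref{overSigma}, and so does $g$, because $q(y)\ne0$. At all other
points, $g$ descends by Proposition \ref{normal} (i). As $\pi$ is surjective,
the resulting local functions on $Y$ agree on overlaps. Thus $g=a\circ\pi$ with
$a\in\Ho(Y)$, and
\[
(p+qa)\circ\pi=f.
\]
By \eqref{overSigma}, $f=1$ on $\pi^{-1}(\Sigma)$. Hence all zeros of $f$ lie
over $D$.
\end{proof}

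\section{Removing the zeros of a determinant}

We now replace the function $p$ of Lemma \ref{function} by a matrix.

\begin{lem}\label{matrix}
Let $X$ be a Stein curve, let $M:X\to\Mat$ be holomorphic, and let $q\in\Ho(X)$
have a discrete zero set $Z$. Then there is a holomorphic map $F:X\to\Mat$ such
that:

{\em (i)} For each $\zeta\in X$, every matrix which commutes with $M(\zeta)$
commutes with $F(\zeta)$.

{\em (ii)} $M+qF$ is invertible at each point of $X\setminus Z$.
\end{lem}

\begin{proof}
Consider the spectral curve
\[
Y=\big\{(\zeta,\lambda)\in X\times\C\;\big\vert\;
\det\big(\lambda I-M(\zeta)\big)=0\big\}
\]
with its reduced structure. It is a closed analytic subset of the Stein space
$X\times\C$, which has pure dimension 2. Its dimension is at least 1 at each
point, because it is defined by one equation, and at most 1, because the
projection $Y\to X$ has finite fibers. So $Y$ is a Stein curve, and
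$Y\cap(Z\times\C)$ is discrete. Lemma \ref{function}, applied to the functions
$\lambda$ and $q(\zeta)$ on $Y$, gives $a\in\Ho(Y)$ with
\begin{equation}\label{nonzero}
\lambda+q(\zeta)a(\zeta,\lambda)\ne0
\quad\text{if}\quad(\zeta,\lambda)\in Y\text{ and }\zeta\notin Z.
\end{equation}

Extend $a$ holomorphically to $X\times\C$ by Proposition \ref{cartan} (ii).
Write $a(\zeta,\lambda)=\sum_{j\ge0}a_j(\zeta)\lambda^j$, where
$a_j=\frac1{j!}\partial_\lambda^ja(\cdot,0)\in\Ho(X)$, and set
\[
F=\sum_{j=0}^\infty a_jM^j.
\]
If $K\subseteq X$ is compact and $r>\max_K\Vert M\Vert$ (operator norm), then
Cauchy's inequalities give $\vert a_j\vert\le Cr^{-j}$ on $K$, with $C$
independent of $j$. So the series converges uniformly on compact sets, and $F$
is holomorphic. Property (i) is evident from the series.

To prove (ii), fix $\zeta\in X\setminus Z$ and choose a basis of $\C^n$ in
which $M(\zeta)$ is upper triangular, with diagonal entries
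$\lambda_1,\ldots,\lambda_n$. In this basis, $M(\zeta)+q(\zeta)F(\zeta)$ is
upper triangular with diagonal entries $\lambda_i+q(\zeta)a(\zeta,\lambda_i)$.
Since $(\zeta,\lambda_i)\in Y$, these are nonzero by \eqref{nonzero}.
\end{proof}

\section{Proof of Theorem \ref{main}}

The isolated points of $X$ form an open and closed subset, on which the
assertion is trivial. We may therefore assume that $X$ is a Stein curve.

Let $\mathcal F$ be the sheaf of holomorphic $\Mat$-valued solutions $\Theta$
of
\begin{equation}\label{linear}
A\Theta=\Theta B.
\end{equation}
It is the kernel of a homomorphism $\Ho^{n^2}\to\Ho^{n^2}$, hence coherent. We
have to find a global section of $\mathcal F$ which is invertible everywhere.
By hypothesis, each stalk $\mathcal F_\xi$ contains a germ whose value at $\xi$
is invertible. Germs which are congruent modulo $\mathfrak m_\xi\mathcal F_\xi$
have the same value at $\xi$. So Proposition \ref{cartan} (i) yields:

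\begin{itemize}
\item[$(*)$] For each discrete set $D\subseteq X$, some section in
$\mathcal F(X)$ is invertible at all points of $D$.
\end{itemize}

Pick one point in each irreducible component of $X$. These points form a
discrete set, because the family of components is locally finite. By $(*)$,
there is $S\in\mathcal F(X)$ which is invertible at all of them. Then
$d=\det S$ vanishes identically on no irreducible component, and, as
$\dim X=1$, its zero set $Z$ is discrete. By $(*)$ again, there is
$T\in\mathcal F(X)$ which is invertible at all points of $Z$.

Set $M=T\adj S$. This map is holomorphic on $X$, and $MS=dT$. On $X\setminus Z$
we have $M=dTS^{-1}$ and, by \eqref{linear},
\[
ATS^{-1}=TBS^{-1}=TS^{-1}A.
\]
So $AM=MA$ on $X\setminus Z$ and, by continuity, on $X$. Lemma \ref{matrix}
with $q=d^2$ now gives a holomorphic map $F:X\to\Mat$ such that $AF=FA$ on $X$
and $M+d^2F$ is invertible on $X\setminus Z$. Define
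\[
H=T+dFS.
\]
Then $H$ is holomorphic on $X$, and
\[
AH=AT+dFAS=TB+dFSB=HB.
\]
On $Z$, the matrix $H=T$ is invertible. On $X\setminus Z$,
\[
H=d^{-1}\big(M+d^2F\big)S
\]
is a product of invertible factors. Hence $H$ maps $X$ to $\GL$, and
$B=H^{-1}AH$ on $X$. \qed

\begin{rem}
Replacing \eqref{linear} by a finite system $A_i\Theta=\Theta B_i$,
$1\le i\le m$, changes nothing in this proof. Thus Theorem \ref{main} holds
also for the simultaneous similarity of two $m$-tuples of holomorphic matrices.
\end{rem}

\end{document}
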